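\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\state}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\Lw}{L_\infty^{w}}
\newcommand{\Lwone}{L_\infty^{w,1}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\Sens}{\mathcal{S}}
\newcommand{\tilP}{\widetilde P}
\newcommand{\opnorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{A Short Proof of Geometric Ergodicity\\ in a Weighted Sobolev Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X(t+1)=a(X(t),N(t+1))$ be a Markov chain on $\R^\ell$ with kernel $P$. Assume that $\nabla_x a$ is bounded, that $P^{t_0}$ has a $C^1$ density, that some state is reachable from everywhere, and that the drift condition (DV3) holds. Devraj, Kontoyiannis and Meyn proved that such a chain is geometrically ergodic in a weighted norm that controls both a function and its gradient. We prove their theorem, under the same assumptions, in three elementary steps:
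\begin{itemize}
\item[(i)] On a weighted space of locally Lipschitz functions, the left truncations of $P$ converge to $P$ in operator norm.
\item[(ii)] Hence $P^{t_0+1}$ satisfies a Doeblin--Fortet inequality with an arbitrarily small leading constant.
\item[(iii)] An induction then transfers the classical ergodic bound from functions to their gradients.
\end{itemize}
The proof needs no spectral theory, finite-rank approximation or sensitivity process. It also shows that the rate of convergence is preserved, and that the conclusion holds from time $t_0+1$ on.

\bigskip
{\small\noindent
\textbf{Keywords:} Markov chain, Lyapunov function, weighted Sobolev space, Doeblin--Fortet inequality, Poisson's equation

\medskip\noindent
\textbf{2020 AMS Subject Classification:} 60J05, 60J35, 37A30.}
\end{abstract}

\section{Introduction}

Let $N(1),N(2),\dots$ be i.i.d.\ random vectors in $\R^m$, let $\state=\R^\ell$, and let $a\colon\state\times\R^m\to\state$ be continuous. The recursion
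\[
X(t+1)=a(X(t),N(t+1)),\qquad t\ge0,
\]
defines a Markov chain on $\state$. We write $P$ for its kernel, so that $P^tf(x)=\E_x[f(X(t))]$ when $X(0)=x$. The Euclidean norm is denoted $|\cdot|$.

A continuous weight $w\colon\state\to[1,\infty)$ gives rise to two norms,
\[
\|f\|_w:=\sup_{x}\frac{|f(x)|}{w(x)},\qquad
\|f\|_{w,1}:=\max\bigl\{\|f\|_w,\|\partial_1f\|_w,\dots,\|\partial_\ell f\|_w\bigr\}.
\]
The Borel functions with $\|f\|_w<\infty$ form the space $\Lw$. The $C^1$ functions with $\|f\|_{w,1}<\infty$ form the weighted Sobolev space $\Lwone$. Induced operator norms are written with three bars.

The chain is \emph{$w$-uniformly ergodic} if it has a unique invariant probability measure $\pi$, with $\pi(w)<\infty$, and if the centered operators $\tilP^tf:=P^tf-\pi(f)$ satisfy
\begin{equation}
\|\tilP^tf\|_w\le B\rho^t\|f\|_w,\qquad f\in\Lw,\ t\ge0,
\label{e:uni}
\end{equation}
for some $B<\infty$ and $\rho\in(0,1)$.

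\subsection{Motivation and background}

The bound \eqref{e:uni} is classical \cite{MT}, and summing it over $t$ controls the solution of Poisson's equation \cite{GM}. To differentiate that solution one wants the same bound for $\nabla P^tf$. This is supplied by the main theorem of Devraj, Kontoyiannis and Meyn \cite[Theorem~2.1]{DKM}, restated below as Theorem~\ref{t:main}.

The theorem would be immediate if some power of $P$ were bounded from $\Lw$ to $\Lwone$. But the hypotheses control the derivatives of the transition density only on compact sets. Differentiating along trajectories does not settle the matter either, because the maps $a(\cdot,z)$ may expand distances.

\subsection{Overview of main results}

Our proof uses each of these two ways of differentiating where it works. Far from the origin, the drift condition outweighs the bounded expansion of a single step. On a compact set, the derivative can be placed on the density. The outcome is that for every $\varepsilon>0$ there is $K<\infty$ with
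\begin{equation}
\|P^{t_0+1}f\|_*\le\varepsilon\|f\|_*+K\|f\|_w,
\label{e:DF}
\end{equation}
where $\|\cdot\|_*$ is the Lipschitz counterpart of $\|\cdot\|_{w,1}$. When $f$ is replaced by $\tilP^tf$, the last term decays geometrically by \eqref{e:uni}, and the theorem follows by induction.

The choice of space is what keeps the argument short. The operator $P$ need not map $\Lwone$ to itself (Section~\ref{s:example}), but it is always bounded on the corresponding space of locally Lipschitz functions. There one can estimate a single step of the chain and then multiply operators. Continuous differentiability is recovered at the end, because it survives limits in $\|\cdot\|_*$.

\subsection{Prior research}

The only earlier proof known to us is that of \cite{DKM}; our references are to its arXiv version. It takes \eqref{e:uni} from \cite{KM} and introduces a matrix-valued semigroup $Q^t$ built from the sensitivity process. Finite-rank approximations of $P^t$ and $Q^t$ in $\Lw$ are obtained from \cite[Lemma~B.5]{KM} and an analogue of it. A series of truncation and Feller lemmas then gives $\nabla P^t=Q^t\nabla$ and truncation in $\Lwone$. Bernstein polynomials give finite-rank approximations in $\Lwone$. These imply that the spectrum is discrete, and the proof ends by comparing spectral radii in the two spaces. We start from the same bound \eqref{e:uni}, and replace all of the subsequent steps by Lemmas~\ref{t:trunc} and~\ref{t:DF} and a scalar recursion.

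Several of our ingredients come from earlier work. Left truncation under (DV3) is used in $\Lw$ by Kontoyiannis and Meyn \cite{KM}. A product of two truncated kernels appears in the proof of \cite[Lemma~3.7]{DKM}, for $t_0=1$ and under an additional drift condition on the derivatives of the density. The computation in Lemma~\ref{t:trunc}, which pushes a curve through the random map, is the one used by Hairer and Mattingly in \cite[Lemma~3.2]{HM08}.

Inequalities of the form \eqref{e:DF} go back to Doeblin and Fortet \cite{DF}; see also \cite{ITM,LY}. In \cite{HM08} such a gradient inequality is a hypothesis of the abstract theorem, along with a drift condition stronger than (DV3). It is also known that such an inequality turns decay in the weak norm into decay in the strong norm without any compactness; see, for instance, \cite[Theorem~6.1]{GL}. Our contribution is the direct derivation of \eqref{e:DF} from the assumptions of \cite{DKM}.

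\medskip

Section~\ref{s:results} states the assumptions and results. The main theorem is proved in Sections~\ref{s:trunc} and~\ref{s:ergo}. Section~\ref{s:rest} recovers the accompanying results of \cite{DKM} on the spectrum and on Poisson's equation. The Appendix contains a proof of \eqref{e:uni}, which makes the proof of the main theorem self-contained, and an example.

\section{Assumptions and Main Results}
\label{s:results}

The four assumptions below are those of \cite{DKM}, and they are in force throughout. The first concerns the dynamics.
\begin{description}
\item[(A1)] The noise sequence does not depend on $X(0)$. Each map $a(\cdot,z)$ is $C^1$, and its Jacobian is bounded uniformly in $(x,z)$.
\end{description}
We fix a common Lipschitz constant $\lambda\ge1$ for the maps $a(\cdot,z)$.

\subsection{Densities, reachability and drift}

\begin{description}
\item[(A2)] There are $t_0\ge1$ and $p\in C^1(\state\times\state)$ such that $P^{t_0}(x,dy)=p(x,y)\,dy$ for all $x$.

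\item[(A3)] Some $x_0\in\state$ has the following property: if $x\in\state$ and $O$ is an open neighborhood of $x_0$, then $P^t(x,O)>0$ for all large $t$.

\item[(A4)] There are $C^1$ functions $V\colon\state\to(0,\infty)$ and $W\colon\state\to[1,\infty)$ with compact sublevel sets, a compact set $C$, and constants $\delta,b\in(0,\infty)$, such that
\[
\log(Pe^V)-V\le-\delta W+b\,\mathbb{I}_C. \tag{DV3}
\]
\end{description}

Fix any $\eta\in(0,1]$, and put
\[
v:=e^V,\qquad w:=v^\eta,\qquad \kappa:=e^{\eta(b-\delta W)}.
\]
Jensen's inequality gives $Pw\le(Pv)^\eta$. Therefore, by (A4),
\begin{equation}
Pw\le\kappa w,\qquad\text{where $\kappa$ is continuous and $\kappa(x)\to0$ as $|x|\to\infty$.}
\label{e:drift}
\end{equation}

The next statement is a case of Harris' theorem and involves no derivatives. It is proved in Section~\ref{s:harris}.

\begin{proposition}
\label{t:harris}
The chain is $w$-uniformly ergodic.
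\end{proposition}

\subsection{Results}

\subsubsection{Ergodicity in \texorpdfstring{$\Lwone$}{the Sobolev space}}

The following is \cite[Theorem~2.1]{DKM}, with the starting time and the rate made explicit.

\begin{theorem}
\label{t:main}
Assume {\rm(A1)--(A4)}, let $\eta\in(0,1]$ and $w=v^\eta$, and set $t_1:=t_0+1$. Let $\rho\in(0,1)$ be any rate for which \eqref{e:uni} holds. Then $P^t$ maps $\Lwone$ into itself for $t\ge t_1$, and there is $b_0<\infty$ such that
\[
\opnorm{\tilP^t}_{w,1}\le b_0\rho^t,\qquad t\ge t_1.
\]
That is, for all $f\in\Lwone$, $x\in\state$, $t\ge t_1$ and $1\le i\le\ell$,
\[
\bigl|\E_x[f(X(t))]-\pi(f)\bigr|\le b_0\rho^t\|f\|_{w,1}w(x),\qquad
\bigl|\partial_i\E_x[f(X(t))]\bigr|\le b_0\rho^t\|f\|_{w,1}w(x).
\]
\end{theorem}

The example in Section~\ref{s:example} shows that $t_0+1$ cannot in general be replaced by $t_0$.

Discreteness of the spectrum plays no part in our proof of Theorem~\ref{t:main}, but it follows from the same approximation. We call a spectrum \emph{discrete} if each of its nonzero points is an isolated eigenvalue of finite algebraic multiplicity.

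\begin{theorem}
\label{t:spec}
For $t\ge t_1$, the operator $P^t$ is compact on $\Lwone$ and has discrete spectrum. If $P$ maps $\Lwone$ into itself, which is always the case when $\eta<1$, then $P$ also has discrete spectrum there.
\end{theorem}

\subsubsection{Poisson's equation}

Let $\Sens(t)$ be the Jacobian of $X(t)$ with respect to $X(0)$, and for $g\colon\state\to\R^\ell$ set $Q^tg(x):=\E_x[\Sens(t)^{T}g(X(t))]$. The next result combines \cite[Theorems~2.3 and~2.4]{DKM}.

\begin{theorem}
\label{t:fish}
For $c\in\Lw$ and $\alpha\in(0,1)$, the series $h:=\sum_{t\ge0}\tilP^tc$ and $h_\alpha:=\sum_{t\ge0}\alpha^tP^tc$ converge in $\Lw$. In that space, $h$ is the only solution of $h-Ph=c-\pi(c)$ with $\pi(h)=0$, and $h_\alpha$ is the only solution of $h_\alpha-\alpha Ph_\alpha=c$. Moreover, when $\eta<1$:
\begin{itemize}
\item[\rm(i)] If $c$ is continuous, so are $h$ and $h_\alpha$.
\item[\rm(ii)] If $c\in\Lwone$, then $h,h_\alpha\in\Lwone$, and
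\[
\nabla h=\sum_{t\ge0}Q^t\nabla c,\qquad \nabla h_\alpha=\sum_{t\ge0}\alpha^tQ^t\nabla c.
\]
\end{itemize}
\end{theorem}

\section{Lipschitz Estimates}

For a locally Lipschitz function $f\colon\state\to\R$, define
\[
\lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|},\qquad
\|f\|_*:=\max\bigl\{\|f\|_w,\|\lip f\|_w\bigr\}.
\]
Let $\clL$ be the normed space of such functions with $\|f\|_*<\infty$. If $f$ is $C^1$ then $\lip f=|\nabla f|$. Hence $\Lwone=\clL\cap C^1$, and
\begin{equation}
\|f\|_{w,1}\le\|f\|_*\le\sqrt\ell\,\|f\|_{w,1},\qquad f\in\Lwone.
\label{e:equiv}
\end{equation}
The subspace $\Lwone$ is closed in $\clL$. Indeed, if $C^1$ functions converge in $\|\cdot\|_*$, then they and their gradients converge locally uniformly, so the limit is $C^1$.

\subsection{Truncation}
\label{s:trunc}

For $n\ge1$, choose a compactly supported $C^1$ function $\chi_n\colon\state\to[0,1]$ with $|\nabla\chi_n|\le1$ and with $\chi_n(x)=1$ for $|x|\le n$. Define the left truncation of $P$ by $P_nf:=\chi_n\cdot Pf$.

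\begin{lemma}
\label{t:trunc}
The operator $P$ is bounded on $\clL$, and $\opnorm{P-P_n}_*\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\|f\|_*\le1$. Fix $x,y\in\state$ and write $x_s=x+s(y-x)$. For each $z$, the function $s\mapsto f(a(x_s,z))$ is Lipschitz on $[0,1]$. Its derivative, where it exists, is at most $\lambda|y-x|\,w(a(x_s,z))$ in absolute value. Integrate over $s$, put $z=N(1)$, and take expectations. By Tonelli's theorem and \eqref{e:drift},
\[
|Pf(y)-Pf(x)|\le\lambda|y-x|\int_0^1Pw(x_s)\,ds\le\lambda|y-x|\int_0^1\kappa(x_s)w(x_s)\,ds.
\]
Since $\kappa w$ is continuous, $Pf$ is locally Lipschitz and $\lip Pf\le\lambda\kappa w$. Also $|Pf|\le Pw\le\kappa w$. Thus $\opnorm{P}_*\le\lambda\sup\kappa<\infty$. The same two bounds and the product rule $\lip(gh)\le|g|\lip h+|h|\lip g$ give
\[
\|(1-\chi_n)Pf\|_*\le(\lambda+1)\sup_{|x|\ge n}\kappa(x),
\]
and the right-hand side tends to zero by \eqref{e:drift}.
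\end{proof}

\subsection{From truncation to ergodicity}
\label{s:ergo}

\begin{lemma}
\label{t:DF}
The operator $P^{t_1}$ maps $\clL$ into $\Lwone$. For each $\varepsilon>0$ there is $K<\infty$ such that
\[
\|P^{t_1}f\|_*\le\varepsilon\|f\|_*+K\|f\|_w,\qquad f\in\clL.
\]
\end{lemma}

\begin{proof}
Put $T_n:=P_nP^{t_0-1}P_n$. Lemma~\ref{t:trunc} gives $\opnorm{P^{t_1}-T_n}_*\to0$. By (A2),
\begin{equation}
T_nf(x)=\int r_n(x,y)\,Pf(y)\,dy,\qquad r_n(x,y):=\chi_n(x)\,p(x,y)\,\chi_n(y).
\label{e:Tn}
\end{equation}
The kernel $r_n$ is $C^1$ with compact support, and $|Pf|\le\|f\|_w\,\kappa w$. We may therefore differentiate under the integral. This shows that $T_nf$ is $C^1$ and that $\|T_nf\|_*\le K_n\|f\|_w$, where
\[
K_n:=\sup_x\int\bigl(|r_n(x,y)|+|\nabla_xr_n(x,y)|\bigr)\kappa(y)w(y)\,dy<\infty.
\]
As $\Lwone$ is closed in $\clL$, it contains $P^{t_1}f=\lim_nT_nf$. For the inequality, choose $n$ with $\opnorm{P^{t_1}-T_n}_*\le\varepsilon$ and take $K=K_n$.
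\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\|f\|_*\le1$ and set $u_t:=\rho^{-t}\|\tilP^tf\|_*$. Apply Lemma~\ref{t:DF} to $\tilP^tf$, with $\varepsilon=\rho^{t_1}/2$. Since $P^{t_1}\tilP^tf=\tilP^{t+t_1}f$, and $\|\tilP^tf\|_w\le B\rho^t$ by \eqref{e:uni}, we obtain
\[
u_{t+t_1}\le\tfrac12u_t+KB\rho^{-t_1},\qquad t\ge0.
\]
For $0\le t<t_1$ we have $u_t\le\rho^{-t}\bigl(\opnorm{P}_*^t+\pi(w)\bigr)$. Let $M$ be the maximum of these $t_1$ bounds and of $2KB\rho^{-t_1}$; it does not depend on $f$. By induction, $u_t\le M$ for all $t$. Hence
\begin{equation}
\|\tilP^tf\|_*\le M\rho^t\|f\|_*,\qquad f\in\clL,\ t\ge0.
\label{e:lipErgo}
\end{equation}
For $t\ge t_1$, the function $P^tf=P^{t_1}(P^{t-t_1}f)$ lies in $\Lwone$ by Lemma~\ref{t:DF}. The theorem now follows from \eqref{e:lipErgo} and \eqref{e:equiv}, with $b_0=\sqrt\ell\,M$.
\end{proof}

\subsection{Proofs of the remaining results}
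\label{s:rest}

When $\eta<1$, a moment bound gives differentiability at the times before $t_1$ as well.

\begin{lemma}
\label{t:eta}
Let $\eta<1$ and $t\ge0$. If $f\in\Lw$ is continuous, so is $P^tf$. If $f\in\Lwone$, then $P^tf\in\Lwone$ and $\nabla P^tf=Q^t\nabla f$.
\end{lemma}

\begin{proof}
Regard $X(t)$ as a random function of $x=X(0)$. Let $G(x)=f(X(t))$ in the first case, and $G(x)=\nabla_x[f(X(t))]=\Sens(t)^T\nabla f(X(t))$ in the second. In both cases $G$ is continuous in $x$. By (A1), $|G(x)|$ is at most a constant times $w(X(t))$, so $\E|G(x)|^{1/\eta}$ is at most a constant times $P^tv(x)\le e^{bt}v(x)$. Since $1/\eta>1$, the variables $G(x)$ are uniformly integrable as $x$ ranges over a compact set. Thus $\E\,G(x)$ is continuous, which proves the first claim.

In the second case, Fubini's theorem gives
\[
P^tf(y)-P^tf(x)=\int_0^1(y-x)\cdot\E\,G(x+s(y-x))\,ds.
\]
So $P^tf$ is $C^1$ with gradient $\E\,G=Q^t\nabla f$. It belongs to $\clL$ by Lemma~\ref{t:trunc}.
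\end{proof}

Both proofs below use the completeness of $\Lwone$, which follows from the argument given after \eqref{e:equiv}, applied to a Cauchy sequence.

\begin{proof}[Proof of Theorem~\ref{t:spec}]
By \eqref{e:Tn}, the functions $T_nf$ with $\|f\|_*\le1$ have a common compact support, and they and their gradients are uniformly bounded and equicontinuous. The Arzel\`a--Ascoli theorem shows that $T_n\colon\clL\to\Lwone$ is compact. Hence, for $t\ge t_1$, the norm limit $P^t=\lim_nT_nP^{t-t_1}$ is compact on $\Lwone$.

If $P$ preserves $\Lwone$, it is bounded there by Lemma~\ref{t:trunc}, and Lemma~\ref{t:eta} shows that this is so when $\eta<1$. It remains to apply the Riesz--Schauder theorem \cite[Section~VII.4]{DS}: a bounded operator on a Banach space has discrete spectrum if one of its powers is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fish}]
Write $h_\alpha=\pi(c)/(1-\alpha)+\sum_t\alpha^t\tilP^tc$. By \eqref{e:uni}, this series and the one for $h$ converge in $\Lw$. Applying $P$ and $\pi$ term by term gives the stated equations. The difference $g$ of two solutions satisfies $g=\tilP^tg$ in the first case and $g=\alpha^tP^tg$ in the second, for every $t$. So $g=0$ by \eqref{e:uni}.

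Now let $\eta<1$. In (i), the terms are continuous by Lemma~\ref{t:eta}, and the series converge locally uniformly. In (ii), the same lemma gives $\tilP^tc\in\Lwone$ with gradient $Q^t\nabla c$. By \eqref{e:lipErgo} both series converge in $\Lwone$, so they can be differentiated term by term.
\end{proof}

\appendix

\section{Appendix}

\subsection{Ergodicity in \texorpdfstring{$\Lw$}{the weighted supremum norm}}
\label{s:harris}

The material here is standard. The second step is the contraction argument of Hairer and Mattingly \cite{HM11}.

\begin{proof}[Proof of Proposition~\ref{t:harris}]
By \eqref{e:drift}, $Pw\le(w+R)/2$ for some $R>0$. Therefore $P^tw\le w/2+R$ for all $t\ge1$. Let $F$ be the compact set $\{w\le8R\}$.

\smallskip\noindent
\emph{Minorization.} Choose $y_0$ with $p(x_0,y_0)>0$. There are open balls $O\ni x_0$ and $O'\ni y_0$ such that $p\ge\theta>0$ on $O\times O'$. Let $\nu$ be $\theta$ times Lebesgue measure on $O'$, and put $g_t(x):=P^t(x,O)$. Then
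\[
P^{t+t_0}(x,\cdot)\ge g_t(x)\,\nu,\qquad\text{and so}\qquad g_{t+t_0+s}\ge\nu(g_s)\,g_t.
\]
Since $X(t)$ is continuous in $X(0)$, Fatou's lemma shows that each $g_t$ is lower semicontinuous. For all large $s$, (A3) gives $g_s(y_0)>0$, and hence $\nu(g_s)>0$. By (A3) again, the open sets $\{g_t>0\}$ cover $F$, and so finitely many of them do. The second inequality above now shows that, for $t$ large enough, $g_t$ is positive on all of $F$, and thus bounded away from zero there. By the first inequality, there are $k\ge1$ and $\beta>0$ such that the measures $P^k(x,\cdot)$, $x\in F$, all dominate one measure of mass $\beta$.

\smallskip\noindent
\emph{Contraction.} Put $D:=2R/\beta$ and $d(x,y):=D+w(x)+w(y)$. Suppose that $f\in\Lw$ satisfies $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. Fix $x,y$ and write $\sigma=w(x)+w(y)\ge2$. For any coupling $(Y,Y')$ of $P^k(x,\cdot)$ and $P^k(y,\cdot)$,
\[
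|P^kf(x)-P^kf(y)|\le D\Pr\{Y\ne Y'\}+\sigma/2+2R.
\]
If $\sigma>8R$, the right-hand side is at most $D+3\sigma/4$. Otherwise $x,y\in F$, so we can arrange that $\Pr\{Y\ne Y'\}\le1-\beta$, and the right-hand side is at most $D+\sigma/2$. In both cases,
\[
|P^kf(x)-P^kf(y)|\le\gamma\,d(x,y),\qquad\gamma:=\frac{D+3/2}{D+2}<1.
\]

\smallskip\noindent
\emph{Convergence.} Let $\|f\|_w\le1$, so that $|P^if|\le(1+R)w$ for $0\le i<k$. Iterating the contraction from these $k$ functions gives, with $\rho:=\gamma^{1/k}$,
\begin{equation}
|P^tf(x)-P^tf(y)|\le(1+R)\gamma^{-1}\rho^t\,d(x,y),\qquad t\ge0.
\label{e:twopoint}
\end{equation}
Integrating against $P(x,dy)$ yields $|P^tf(x)-P^{t+1}f(x)|\le B'\rho^tw(x)$, where $B'$ does not depend on $f$, $x$ or $t$. Thus the measures $w(y)P^t(x,dy)$ form a Cauchy sequence in total variation. Their limit has the form $w(y)\pi(dy)$, where $\pi$ is a probability measure with $\pi(w)<\infty$. By \eqref{e:twopoint}, $\pi$ does not depend on $x$. Summing the increments gives \eqref{e:uni} with $B=B'/(1-\rho)$.

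Finally, let $f$ be bounded. Then $\pi(Pf)=\lim_tP^{t+1}f(x)=\pi(f)$, so $\pi$ is invariant. Any invariant probability measure $\mu$ satisfies $\mu(f)=\mu(P^tf)\to\pi(f)$, so $\mu=\pi$.
\end{proof}

\subsection{An example with \texorpdfstring{$\eta=1$}{eta = 1}}
\label{s:example}

This example is not used in the proofs. It satisfies (A1)--(A4) with $t_0=1$, yet $P$ does not preserve $L_\infty^{v,1}$.

Take $\ell=m=1$ and $a(x,z)=\frac12\sin x+z$. Let $\phi$ be a smooth even probability density supported in $[-1,1]$, and set
\[
q(z):=\sum_{j\ge3}2^{2-j}\,4^j\phi\bigl(4^j(z-4j)\bigr),\qquad
g(y):=\sum_{j\ge3}2^{j-2}\phi\bigl(4^j(y-4j-2^{-j})\bigr).
\]
Both functions are smooth, $\int q=1$, and $\int g<1$. Let the noise have density $q$. For $|u|\le1$ the terms with different indices do not overlap, and so
\[
\Psi(u):=\E[g(u+N(1))]=\sum_{j\ge3}(\phi*\phi)\bigl(4^j(u-2^{-j})\bigr).
\]
The summands have equal heights and disjoint supports. Hence $\Psi$ is bounded, is continuous for $u>0$, and has no limit as $u\downarrow0$.

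Assumptions (A1) and (A2) clearly hold, with $t_0=1$. For (A3), choose $z_0$ with $q(z_0)>0$ and let $x_0$ be the fixed point of the contraction $a(\cdot,z_0)$. For (A4), let $v(y)=2+y^2+g(y)$ and $V=\log v$. Then $Pv$ is bounded, so (DV3) holds with $W=1+V$ and $\delta=1/2$.

The function $f(y)=\int_0^yg$ belongs to $L_\infty^{v,1}$. By Fubini's theorem,
\[
Pf(x)-Pf(0)=\int_0^{(\sin x)/2}\Psi(u)\,du,
\]
so $(Pf)'(x)$ has no limit as $x\downarrow0$. Thus $Pf$ is not $C^1$, and Theorem~\ref{t:main} fails at $t=t_0$.

By Theorem~\ref{t:main}, the sum $\sum_{t\ge2}\tilP^tf$ is $C^1$. Hence the solution $h=\sum_{t\ge0}\tilP^tf$ of Poisson's equation is not $C^1$. The restriction $\eta<1$ in Theorem~\ref{t:fish}(ii), which is also made in \cite[Theorem~2.3]{DKM}, therefore cannot be dropped.

\end{document}
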